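# A Short Proof of the Re-Encoding Theorem for Algebraic List-Decoding of Reed-Solomon Codes

Claude

*Autonomous unpublished manuscript*

*Abstract* — Koetter, Ma, and Vardy proved that the interpolation problem in algebraic soft-decoding of Reed-Solomon codes is equivalent to a reduced problem from which $k$ interpolation points have been removed. We give a short proof of their theorem in full generality. Every requirement in either problem can be tested by substituting rational functions for $Y$. The re-encoding transformation acts on these functions by $f=e+gh$, so the theorem reduces to comparing the degrees, poles, and values of $f$ and $h$. The proof uses one elementary lemma.

## I. Introduction

Algebraic list-decoders for Reed-Solomon codes construct a bivariate polynomial $\mathcal Q(X,Y)$ from the channel output and then search for the message among its $Y$-roots. The approach is due to Sudan [12]. Guruswami and Sudan [6] enlarged the decoding radius by interpolating with multiplicities. Koetter and Vardy [9] obtained a soft-decision decoder by letting the multiplicities vary and allowing several points with the same $X$-coordinate.

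For a high-rate code of dimension $k$, most of the interpolation work can be avoided. Building on the re-encoding idea of Welch and Berlekamp [14], Koetter, Ma, and Vardy [8, Theorem 9] showed that any $k$ points with distinct $X$-coordinates can be eliminated. Their proof rests on eight preliminary statements. Two power-series arguments show that multiplicity is preserved by a shift and by a birational map. A divisibility criterion then gives a factored form of the shifted polynomial. Finally, the two kinds of remaining points and the weighted degree are treated using this form.

Trifonov [13], Barbier [1], Nielsen-Zeh [11], and Chowdhury et al. [4] derive re-encoding in the Guruswami-Sudan setting, where the multiplicities are equal and the $X$-coordinates are distinct. Hu, Huang, and Ma [7, Proposition 3.14] give a brief argument for the shift and divisibility steps for algebraic-geometry codes, again with a common multiplicity. The soft-decision treatments of Ma-Vardy [10] and Xing-Chen-Bossert [15] construct explicit generators of the interpolation module. Closest in method to ours is [1]. It uses a criterion, found in Zeh-Gentner-Augot [16], that expresses multiplicity through the Hasse derivatives of $\mathcal Q$ along one curve. It assumes that the $Y$-degree is at most the multiplicity, and it takes the shift theorem from [8].

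In this paper, we evaluate $\mathcal Q$ itself along *all* curves $Y=f(X)$. The analysis in [6] rests on two inequalities, which bound the degree and the order of vanishing of $\mathcal Q(X,f(X))$. Over an infinite field both are attained, so they characterize weighted degree and multiplicity. The same test detects whether $\mathcal Q$ has denominators. It therefore suffices to see what the transformation does to a single function $f$. No invariance theorem, intermediate interpolation problem, factored form of $\mathcal Q$, or module basis is needed.

The test is classical: it is the maximum principle for the Gauss norm [2], and we include its short proof. Chinburg et al. [3] similarly describe the auxiliary polynomials of Coppersmith's method through their values on $p$-adic sets, and Cohn and Heninger [5] develop the analogy between that method and list-decoding. Our contribution is the observation that this test yields the whole re-encoding theorem.

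Section II contains the notation and the lemma. Section III recalls the two interpolation problems, and Section IV proves their equivalence. Section V deduces the factorization theorem of [8], and Section VI concludes.

## II. Definitions and Preliminaries

Let $K$ be the algebraic closure of the finite field $\mathbb F_q$. For a rational function $f\in K(X)$ and $\alpha\in K$, let $v_\alpha(f)$ be the order of vanishing of $f$ at $\alpha$, which is negative at a pole. Let $\deg f$ be the degree of the numerator minus that of the denominator, and put $v_\infty(f)=-\deg f$. Each of these maps $v$ satisfies
$$v(ab)=v(a)+v(b),\qquad v(a+b)\ge\min\{v(a),v(b)\},\qquad v(0)=+\infty .$$
We call $f$ ***regular at*** $\alpha$ if $v_\alpha(f)\ge0$. The equation $f(\alpha)=\beta$ means that $v_\alpha(f-\beta)\ge1$.

An element $\mathcal A\in K(X)[Y]$ is ***regular at*** $\alpha$ if all its coefficients in $K(X)$ are. Thus an element of $\mathbb F_q(X)[Y]$ lies in $\mathbb F_q[X,Y]$ if and only if it is regular at every $\alpha\in K$. We abbreviate $\mathcal A(X,f(X))$ to $\mathcal A[f]$.

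**Definition 1.** *Let $\mathcal A\in K(X)[Y]$ be nonzero, let $\alpha,\beta\in K$, and let $w\in\mathbb Z$. The **multiplicity** of $\mathcal A$ at $(\alpha,\beta)$ and its **$(1,w)$-weighted degree** are*
$$\begin{aligned}
\mu_{\alpha,\beta}(\mathcal A)&\stackrel{\rm def}{=}\min_j\{v_\alpha(a_j)+j\}, &&\text{where }\ \mathcal A=\textstyle\sum_j a_j(X)(Y-\beta)^j,\\
\deg_{1,w}\mathcal A&\stackrel{\rm def}{=}\max_j\{\deg a_j+jw\}, &&\text{where }\ \mathcal A=\textstyle\sum_j a_j(X)Y^j .
\end{aligned}$$

For polynomials, these are the usual notions. In particular, $\mu_{\alpha,\beta}(\mathcal A)$ is the least total degree of a monomial in $\mathcal A(X+\alpha,Y+\beta)$.

**Lemma 1.** *Let $\mathcal A,\alpha,\beta,w$ be as above, and let $f$ range over $K(X)$. Then:*

**a)** *$\mathcal A$ is regular at $\alpha$ if and only if $\mathcal A[f]$ is regular at $\alpha$ whenever $f$ is;*

**b)** $\mu_{\alpha,\beta}(\mathcal A)=\min\{v_\alpha(\mathcal A[f]) : f(\alpha)=\beta\}$;

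**c)** $\deg_{1,w}\mathcal A=\max\{\deg\mathcal A[f] : \deg f\le w\}$.

*Proof.* The three claims follow from the identity
$$\min_{f\,:\,v(f-\beta)\ge d}v(\mathcal A[f])=\min_j\{v(a_j)+jd\},\qquad\text{where }\ \mathcal A=\sum_j a_j(Y-\beta)^j, \tag{1}$$
upon taking $(v,\beta,d)$ to be $(v_\alpha,0,0)$, $(v_\alpha,\beta,1)$, and $(v_\infty,0,-w)$, respectively.

Let $m$ be the right-hand side of (1). If $v(f-\beta)\ge d$, then $v\big(a_j(f-\beta)^j\big)\ge m$ for all $j$, and so $v(\mathcal A[f])\ge m$. To attain $m$, let $\pi=X-\alpha$ if $v=v_\alpha$ and $\pi=1/X$ if $v=v_\infty$. For $\lambda\in K$,
$$\mathcal A[\beta+\lambda\pi^d]=\pi^m\sum_j\big(a_j\pi^{jd-m}\big)\lambda^j .$$
By the choice of $m$, the functions in parentheses have finite values at the point in question ($\alpha$ or $\infty$), and these values are not all zero. The value of the sum at that point is therefore a nonzero polynomial in $\lambda$. Since $K$ is infinite, some $\lambda$ is not a root, and then $v(\mathcal A[\beta+\lambda\pi^d])=m$. ∎

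## III. The Interpolation Problems

Both problems below are those of [8, Definitions 5 and 6]. Fix an integer $k\ge1$, a set of points $\mathcal P\subseteq\mathbb F_q\times\mathbb F_q$, and a positive integer $m_{x,y}$ for each $(x,y)\in\mathcal P$. Different points may have the same $X$-coordinate.

**Definition 2 (Interpolation problem).** *A nonzero $\mathcal Q\in\mathbb F_q[X,Y]$ is **feasible for** $\mathbf{IP}$ if*
$$\mu_{x,y}(\mathcal Q)\ge m_{x,y}\qquad\text{for all }(x,y)\in\mathcal P. \tag{2}$$
*A **solution** is a feasible polynomial of least $(1,k-1)$-weighted degree.*

Let $\mathcal R=\{(x_1,y_1),\dots,(x_k,y_k)\}$ be any set of $k$ points of $\mathcal P$ with distinct $X$-coordinates, and put $\nu_i=m_{x_i,y_i}$. Let $e(X)$ be the polynomial of degree less than $k$ with $e(x_i)=y_i$ for all $i$. Define
$$g=\prod_{i=1}^k(X-x_i),\qquad \psi=\prod_{i=1}^k(X-x_i)^{\nu_i},\qquad t_j=\prod_{i=1}^k(X-x_i)^{\max\{j-\nu_i,\,0\}} .$$
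Split $\mathcal P\setminus\mathcal R$ into the set $\mathcal S$ of points $(x,y)$ with $g(x)\ne0$ and the set $\mathcal T$ of those with $g(x)=0$. Each such point receives a new ordinate
$$z\stackrel{\rm def}{=}\begin{cases}(y-e(x))/g(x)&\text{if }(x,y)\in\mathcal S,\\[2pt] (y-e(x))/g'(x)&\text{if }(x,y)\in\mathcal T.\end{cases} \tag{3}$$
Finally, for $\mathcal H=\sum_j b_j(X)Y^j$ and $1\le i\le k$, write
$$\mathcal H_i\stackrel{\rm def}{=}(X-x_i)^{\nu_i}\,\mathcal H\Big(X,\frac{Y}{X-x_i}\Big)=\sum_j(X-x_i)^{\nu_i-j}\,b_j(X)\,Y^j . \tag{4}$$

**Definition 3 (Reduced interpolation problem).** *A nonzero $\mathcal H=\sum_j b_j(X)Y^j$ is **feasible for** $\mathbf{RIP}$ if*
$$b_j\in t_j\,\mathbb F_q[X]\qquad\text{for all }j, \tag{5}$$
$$\mu_{x,z}(\mathcal H)\ge m_{x,y}\qquad\text{for all }(x,y)\in\mathcal S, \tag{6}$$
$$\mu_{x_i,z}(\mathcal H_i)\ge m_{x_i,y}\qquad\text{for all }(x_i,y)\in\mathcal T. \tag{7}$$
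*A **solution** is a feasible polynomial of least $(1,-1)$-weighted degree.*

## IV. The Re-Encoding Transformation

We now prove [8, Theorem 9], together with its converse.

**Theorem 2.** *The formula*
$$\mathcal Q(X,Y)=\psi(X)\,\mathcal H\Big(X,\frac{Y-e(X)}{g(X)}\Big) \tag{8}$$
*defines a bijection between the polynomials $\mathcal H$ feasible for $\mathbf{RIP}$ and the polynomials $\mathcal Q$ feasible for $\mathbf{IP}$, under which*
$$\deg_{1,k-1}\mathcal Q=\deg\psi+\deg_{1,-1}\mathcal H. \tag{9}$$
*Consequently, $\mathcal H$ is a solution to $\mathbf{RIP}$ if and only if $\mathcal Q$ is a solution to $\mathbf{IP}$.*

*Proof.* Formula (8) permutes the nonzero elements of $\mathbb F_q(X)[Y]$, with inverse $\mathcal H=\mathcal Q(X,e+gY)/\psi$. Let $\mathcal H,\mathcal Q$ be any corresponding pair. Then
$$\mathcal Q[f]=\psi\,\mathcal H[h]\qquad\text{whenever}\qquad f=e+gh, \tag{10}$$
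and $f$ runs through $K(X)$ as $h$ does. We apply Lemma 1 to both sides of (10) at each point.

*At infinity.* Since $\deg e<k=\deg g$, we have $\deg f\le k-1$ if and only if $\deg h\le-1$. Hence Lemma 1c gives (9).

*At $x\in K$ with $g(x)\ne0$.* Here $v_x(\mathcal Q[f])=v_x(\mathcal H[h])$. The function $f$ is regular at $x$ if and only if $h$ is, and then $f(x)=e(x)+g(x)h(x)$. Hence Lemma 1a, Lemma 1b, and (3) give
$$\mathcal Q\text{ is regular at }x\iff\mathcal H\text{ is regular at }x, \tag{11}$$
$$\mu_{x,y}(\mathcal Q)=\mu_{x,z}(\mathcal H)\qquad\text{for }(x,y)\in\mathcal S. \tag{12}$$

*At $x_i$.* Put $u=(X-x_i)h$, which also runs through $K(X)$. By (10) and (4),
$$v_{x_i}(\mathcal Q[f])=\nu_i+v_{x_i}(\mathcal H[h])=v_{x_i}(\mathcal H_i[u]). \tag{13}$$
Since $x_i$ is a simple root of $g$, the function $f$ is regular at $x_i$ if and only if $u$ is, and then $f(x_i)=e(x_i)+g'(x_i)u(x_i)$. Hence Lemma 1a, Lemma 1b, and (3) give
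$$\mathcal Q\text{ is regular at }x_i\iff\mathcal H_i\text{ is regular at }x_i, \tag{14}$$
$$\mu_{x_i,y}(\mathcal Q)=\mu_{x_i,z}(\mathcal H_i)\qquad\text{for }(x_i,y)\in\mathcal T. \tag{15}$$
Moreover, $f(x_i)=y_i$ if and only if $u(x_i)=0$, that is, if and only if $h$ is regular at $x_i$. So the first equality in (13), with Lemma 1b for $\mathcal Q$ and Lemma 1a for $\mathcal H$, gives
$$\mu_{x_i,y_i}(\mathcal Q)\ge\nu_i\iff\mathcal H\text{ is regular at }x_i. \tag{16}$$

By (11), (14), and (16), $\mathcal Q$ is a polynomial satisfying (2) on $\mathcal R$ if and only if $\mathcal H$ is a polynomial and each $\mathcal H_i$ is regular at $x_i$. In view of (4), this is exactly condition (5). By (12) and (15), the constraints (2) on $\mathcal S$ and $\mathcal T$ are exactly (6) and (7). ∎

**Example 1.** The proof explains the reduced problem in terms of $h=(f-e)/g$. The curve $Y=f(X)$ passes through a point of $\mathcal R$ when $h$ has no pole there. It passes through a point of $\mathcal S$ when $h$ has value $z$, and through a point of $\mathcal T$ when $h$ has a simple pole with residue $z$.

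Take the data of [8, Example 2], over $\mathbb F_8$ with $\zeta^3=\zeta+1$. There $\mathcal R=\{(\zeta,\zeta^4),(\zeta^2,\zeta^6)\}$ and $e=\zeta^5+\zeta^6X$, and the message is $f=\zeta^6+\zeta^2X$. Thus $h=1/(X-\zeta^2)$. The message passes through $(\zeta,\zeta^4)\in\mathcal R$, through $(\zeta^3,\zeta),(1,1)\in\mathcal S$, and through $(\zeta^2,\zeta^3)\in\mathcal T$. Correspondingly, $h$ is regular at $\zeta$, has values $h(\zeta^3)=\zeta^2$ and $h(1)=\zeta$, and has residue $1$ at $\zeta^2$. These three numbers are the ordinates given by (3). □

## V. The Factorization Procedure

Identity (10) also shows that a decoder can recover the message from $\mathcal H$ without forming $\mathcal Q$. The following result is [8, Theorem 10], and the argument is essentially the one given there.

**Theorem 3.** *Let $\mathcal H$ and $\mathcal Q$ be feasible polynomials related by (8). Suppose that $Y-f(X)$ divides $\mathcal Q$, where $f\in\mathbb F_q[X]$ and $\deg f<k$. Put $\mathcal E=\{i:f(x_i)\ne y_i\}$ and $\sigma=\prod_{i\in\mathcal E}(X-x_i)$. Then there is a polynomial $\omega(X)$ such that $Y\sigma-\omega$ divides $\mathcal H$ in $\mathbb F_q[X,Y]$ and*
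$$f(x_i)-y_i=\omega(x_i)\,\frac{g'(x_i)}{\sigma'(x_i)}\qquad\text{for all }i\in\mathcal E. \tag{17}$$

*Proof.* The polynomial $f-e$ vanishes at $x_i$ precisely when $i\notin\mathcal E$. Hence $h=(f-e)/g$, written in lowest terms, has the form $\omega/\sigma$. By (10), $\mathcal H[h]=0$. So $Y\sigma-\omega$ divides $\mathcal H$ in $\mathbb F_q(X)[Y]$. Its coefficients are coprime, so by Gauss's lemma it also divides $\mathcal H$ in $\mathbb F_q[X,Y]$. Computing the residue of $h$ at $x_i$ from each of the two fractions gives (17). ∎

## VI. Conclusions

Weighted degree, multiplicity, and the absence of denominators are all measured by the single identity (1). With this identity, the theorem of Koetter, Ma, and Vardy follows by examining $f=e+gh$ at infinity, away from the roots of $g$, and at those roots. The argument allows arbitrary multiplicities, repeated $X$-coordinates, and any $Y$-degree. The algebraic closure enters only in the proof, and both interpolation problems remain over $\mathbb F_q$.
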